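\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\li}{\ell^{\infty}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BB}{\mathrm{Bar}}
\newcommand{\Homeo}{\mathrm{Homeo}^+}

\title{On the bounded cohomology of racks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, in all degrees, the \textit{bounded cohomology} of every rack whose inner group is bounded. J.~K\k{e}dra had treated the case where this group is also amenable. The general answer is the cohomology of a completed tensor algebra on an explicit complex of bounded group cochains. We also give a necessary and sufficient condition for the bounded Etingof--Gra\~na formula to hold for these racks. As an application, we show that the conjugacy class of an irrational rotation in $\Homeo(S^1)$ has the Fibonacci numbers as bounded Betti numbers.
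\end{abstract}

\section*{Introduction}

\paragraph{Problems and results.}
Let $X$ be a rack, $G$ its inner group and $O$ the set of $G$-orbits in $X$. When $X$ is finite, P.~Etingof and M.~Gra\~na \cite{EG} proved that its real cohomology in degree $n$ is the space of functions on $O^n$. J.~K\k{e}dra \cite{Kedra} introduced the bounded cohomology $HR_b^{\bullet}(X)$ and extended this formula to some infinite racks. Call $G$ \textit{bounded} if it has finite diameter with respect to the translations of $X$ and their inverses. His theorem states that
\begin{equation}\label{EGformula}
\li(O^n)\xrightarrow{\ \simeq\ } HR_b^n(X)\quad\text{for all } n\geq 0
\end{equation}
if $G$ is bounded and amenable. Both proofs average cochains over $G$, and they leave two problems open for non-amenable groups. The first is to compute $HR_b^{\bullet}(X)$. The second is to decide when \eqref{EGformula} holds. We solve both for every rack with bounded inner group.
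\begin{enumerate}
\item There is an isomorphism
$$
HR_b^n(X)\simeq\bigoplus_{k=0}^{n}H^{n-k}\big(W(X)^{\hot k}\big),
$$
where $W(X)$ is a bar construction on bounded cochains of $G$ which depends only on the $G$-set $X$ (Theorem \ref{main}).
\item Formula \eqref{EGformula} holds if and only if $H_b^{\bullet}(G,\li(O))\to H_b^{\bullet}(G,\li(X))$ is an isomorphism (Theorem \ref{criterion}). For a connected rack, this means that restriction from $G$ to a point stabilizer is an isomorphism in bounded cohomology.
\end{enumerate}
Neither result needs a finiteness or separation hypothesis on the cohomology. Both fail if boundedness of $G$ is dropped (Remark \ref{unbounded}), and we do not compute $HR_b^{\bullet}(X)$ in that case.

\paragraph{Rack cohomology and group cohomology.}
To our knowledge, the earlier work on bounded cohomology of racks outside the amenable case concerns degree $2$. K\k{e}dra \cite{Kedra} relates this degree to the diameter of the rack, and D.~Saraf and M.~Singh \cite{SS} study it for knot quandles.

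Much more is known about ordinary cohomology. R.~Fenn, C.~Rourke and B.~Sanderson \cite{FRS} identified the space of a trivial rack with a James construction. F.~Clauwens \cite{Clauwens} observed that a cover of the rack space is a monoid, and T.~Nosaka \cite{Nosaka} studies quandle homology through loop space models. We use the chain algebra of Clauwens' monoid, in the form of the differential bialgebra of \cite{FGG,CFLM}. Its coproduct is dual to the product of rack cochains, whose shuffle formula is given by S.~Covez in \cite{Covez} together with a morphism from group cohomology to rack cohomology.

\paragraph{The method.}
Our formula is of Eilenberg--Moore type \cite{EM}. The usual argument would take the cohomology of a fibre as coefficients, and this is awkward for bounded cohomology, which need not be Hausdorff. We work instead with the lowest non-zero degree of a mapping cone, where the open mapping theorem suffices. The tensor algebra appears because we can still average over the cyclic group generated by each translation, even when we cannot average over $G$.

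\medskip
The article is organized as follows.

\paragraph{Section 1: Complexes of Banach modules.}
We fix conventions, prove three elementary lemmas and recall the bounded cohomology of groups, following \cite{Frigerio,Monod}.

\paragraph{Section 2: Racks.}
We define bounded rack cochains with coefficients in a complex, using a differential bialgebra $\A$.

\paragraph{Section 3: A comparison between $H_b^{\bullet}(G,E)$ and $HR_b^{\bullet}(X,E)$.}
We show that the two theories vanish on the same coefficients, and we deduce the criterion for \eqref{EGformula}.

\paragraph{Section 4: A tensor algebra computing $HR_b^{\bullet}(X)$.}
We replace the module $\li(X)$ by a complex on which $\A$ acts. The coproduct of $\A$ then makes the coefficients trivial, and the main theorem follows.

\paragraph{Section 5: Bounded Betti numbers.}
We turn the theorem into a formula for Poincar\'e series and apply it to three kinds of conjugacy classes of circle homeomorphisms.

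\section{Complexes of Banach modules}

\paragraph{Conventions.}
All vector spaces are real, and $G$ is a discrete group. A \textit{module} is a normed space with a right action of $G$ by linear isometries. If $S$ is a left $G$-set and $E$ is a module, the space $\li(S,E)$ of bounded maps is a module for
$$
(\varphi g)(s)=\varphi(gs)g.
$$
We write $\li(S)$ when $E=\R$ with the trivial action.

Differentials, chain maps and homotopies are bounded in each degree. No uniformity in the degree is required. A \textit{Banach complex} is a cochain complex of Banach spaces which is zero in all sufficiently negative degrees. Cohomology is kernel modulo image, without taking closures. We put $K[r]^n=K^{n+r}$, and we regard chain complexes as cochain complexes by changing the sign of the degree. For normed complexes $L$ and $K$, an element of degree $n$ of $\Hom(L,K)$ is a family of bounded linear maps $L^j\to K^{j+n}$. The subcomplex of equivariant families is $\Hom_G(L,K)$.

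The first lemma is a standard use of the open mapping theorem (compare \cite{MM}).

\begin{lemma}\label{open}
Let $K$ be a Banach complex and $S$ a set. If $H^n(K)=0$, then $H^n(\li(S,K))=0$.
\end{lemma}
\begin{proof}
The differential maps $K^{n-1}$ onto the Banach space of $n$-cocycles. Hence there is a constant $c$ such that every $n$-cocycle $z$ has a primitive of norm at most $c\|z\|$. Choose such a primitive at each point of $S$.
\end{proof}

In particular, $\li(S,-)$ preserves short exact sequences of Banach spaces.

\paragraph{Completed tensor products.}
An operator $T:\li(S)\to\li(S')$ is \textit{finitary} if
$$
(T\varphi)(s')=\sum_{s\in S}a_{s's}\,\varphi(s),
$$
where each sum has finitely many non-zero coefficients and $\sup_{s'}\sum_s|a_{s's}|<\infty$. The same formula defines an operator on functions with values in any Banach space.

A complex $U$ is \textit{finitary} if $U^j=\li(S_j)$, with $S_j$ empty for $j<0$, and its differentials are finitary. For a Banach complex $K$, let $K\hot U$ be the total complex given by
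$$
(K\hot U)^n=\bigoplus_{i+j=n}\li(S_j,K^i).
$$
This sum is finite. The product of two finitary complexes is finitary, since $\li(S,\li(S'))=\li(S\times S')$, and $\hot$ is associative.

A finitary operator is determined by its values on indicator functions of points. On a product of sets these functions are elementary tensors. Identities between finitary operators can therefore be checked on algebraic tensor products.

\begin{lemma}\label{tensor}
Let $U$ be a finitary complex. The functor $-\hot U$ preserves quasi-isomorphisms of Banach complexes. If $K$ is a Banach complex and $H^{\bullet}(K)$ is finite dimensional in each degree, then the external product
$$
H^{\bullet}(K)\otimes H^{\bullet}(U)\to H^{\bullet}(K\hot U)
$$
is an isomorphism.
\end{lemma}
\begin{proof}
For the first statement, taking cones reduces us to showing that $K\hot U$ is acyclic when $K$ is. Filter by the degree in $U$. The filtration is finite in each degree, and its quotients are acyclic by Lemma \ref{open}.

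For the second, a choice of representative cocycles gives a quasi-isomorphism $H^{\bullet}(K)\to K$. It is bounded by finite dimensionality. Apply the first statement, and note that $H^{\bullet}(K)\hot U=H^{\bullet}(K)\otimes U$.
\end{proof}

\paragraph{Coinduced modules.}
A module is \textit{coinduced} if it is isomorphic to $\li(G,E_0)$ for a Banach space $E_0$ with trivial action. Evaluation at $1$ gives
$$
\Hom_G(L,\li(G,E_0))\simeq\Hom(L,E_0).
$$
If $G$ acts freely on $S$ and $E$ is a Banach module, then $\li(S,E)$ is coinduced. Indeed, for a set of representatives $S_0$, send $\varphi$ to the function $g\mapsto(\varphi g)|_{S_0}$. A \textit{coinduced complex} is a Banach complex of coinduced modules.

\begin{lemma}\label{injective}
Let $J$ be a coinduced complex. Let $L$ be a complex of modules with a bounded contraction, not necessarily equivariant. Then $\Hom_G(L,J)$ is acyclic.
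\end{lemma}
\begin{proof}
Each complex $\Hom_G(L,J^j)$ has the form $\Hom(L,E_0)$, so it is contractible. Let $f$ be a cocycle of $\Hom_G(L,J)$ whose components with values in $J^i$ vanish for $i<j$. Its component with values in $J^j$ is a cocycle of $\Hom_G(L,J^j)$. We can remove it by subtracting from $f$ the coboundary of a map with values in $J^j$. Start in the lowest degree of $J$ and repeat. The successive corrections have different targets, so together they define a primitive of $f$.
\end{proof}

\paragraph{Bounded cohomology of groups.}
For a Banach module $E$, let $I(E)^n=\li(G^{n+1},E)$ for $n\geq0$, with the usual homogeneous differential. This is a coinduced complex, and the inclusion of constants $E\to I(E)$ is a quasi-isomorphism. The \textit{bounded cohomology} $H_b^{\bullet}(G,E)$ is the cohomology of $C_b(G,E)=I(E)^G$. We omit $E$ when $E=\R$. The cup product makes $I$ and $C_b(G)$ differential graded algebras.

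We use two standard facts \cite{Frigerio,Monod}.
\begin{enumerate}
\item For a subgroup $H\leq G$, we have $H_b^{\bullet}(G,\li(G/H))\simeq H_b^{\bullet}(H)$. The map from $H_b^{\bullet}(G)$ and the module structure over it are given by restriction.
\item A surjection of groups with amenable kernel induces an isomorphism on real bounded cohomology.
\end{enumerate}

\section{Racks}

\paragraph{Augmented racks.}
A \textit{rack} is a set $X$ with an operation $\rhd$ whose translations $y\mapsto x\rhd y$ are automorphisms of $(X,\rhd)$. The translations generate the \textit{inner group}.

An \textit{augmented rack} $(X,G)$ is a left $G$-set $X$ with a map $X\to G$, $x\mapsto\bar x$, such that $\overline{gx}=g\bar xg^{-1}$. It is a rack for $x\rhd y=\bar xy$. We call $(X,G)$ \textit{bounded} if there is an integer $r$ such that every element of $G$ is a product of at most $r$ elements $\bar x^{\pm1}$.

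\begin{example}
Every rack is augmented over its inner group, and boundedness then has the meaning given in the introduction. A union of conjugacy classes in a group $G$ is augmented over $G$ by inclusion. In particular, the conjugation rack of any group $G$ is bounded over $G$, with $r=1$.
\end{example}

From now on $(X,G)$ is an augmented rack and $O=G\backslash X$.

\paragraph{The bialgebra $\A$.}
Following \cite{Clauwens,FGG,CFLM}, let $\A$ be the chain algebra generated by $\R[G]$ in degree $0$ and by elements $e_x$, $x\in X$, in degree $1$, with
$$
ge_x=e_{gx}g,\qquad dg=0,\qquad de_x=\bar x-1.
$$
The elements $e_{x_1}\cdots e_{x_n}g$ form a basis of $\A_n$, and we give $\A_n$ the corresponding $\ell^1$-norm. Right multiplication by $G$ makes $\A$ a complex of modules. There are morphisms of differential graded algebras $\varepsilon:\A\to\R$ and $\Delta:\A\to\A\otimes\A$ defined by
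$$
\varepsilon(g)=1,\quad \varepsilon(e_x)=0,\qquad
\Delta(g)=g\otimes g,\quad\Delta(e_x)=e_x\otimes\bar x+1\otimes e_x.
$$
The $2^n$ terms of $\Delta(e_{x_1}\cdots e_{x_n})$ correspond to the shuffles in the product of rack cochains \cite{Covez}.

\paragraph{Bounded rack cohomology.}
For a Banach complex of modules $K$, put
$$
CR_b(X,K)=\Hom_G(\A,K),
$$
and denote its cohomology by $HR_b^{\bullet}(X,K)$. For a module $E$ in degree $0$, we have $CR_b^n(X,E)=\li(X^n,E)$. Up to a sign depending only on $n$, the differential sends $f$ to the function
\begin{equation}\label{diff}
\sum_{i=1}^{n+1}(-1)^{i-1}\Big(f(x_1,\dots,x_{i-1},x_i\rhd x_{i+1},\dots,x_i\rhd x_{n+1})\bar x_i-f(x_1,\dots,\widehat{x_i},\dots,x_{n+1})\Big).
\end{equation}
For $E=\R$ we get the bounded rack cochains $CR_b(X)$ and the bounded cohomology $HR_b^{\bullet}(X)$ of \cite{Kedra}.

For trivial coefficients, the term $i=n+1$ of \eqref{diff} vanishes. Regarding the last variable as an argument of the coefficients, we obtain as in \cite{EG} an isomorphism of complexes
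\begin{equation}\label{shift}
CR_b(X)\simeq\R\oplus CR_b(X,\li(X))[-1].
\end{equation}

\begin{lemma}\label{exact}
The functor $CR_b(X,-)$ preserves quasi-isomorphisms.
\end{lemma}
\begin{proof}
Filter $CR_b(X,K)$ by the degree in $\A$. The filtration is finite in each degree, and its quotients are the complexes $\li(X^n,K)[-n]$. They are acyclic when $K$ is, by Lemma \ref{open}. Apply this to a mapping cone.
\end{proof}

\section{A comparison between $H_b^{\bullet}(G,E)$ and $HR_b^{\bullet}(X,E)$}

\paragraph{The comparison map.}
The augmentation of $\A$ induces a chain map $\varepsilon^*:K^G\to CR_b(X,K)$. Taking $K=I(E)$ and using Lemma \ref{exact}, we get a map $H_b^{\bullet}(G,E)\to HR_b^{\bullet}(X,E)$. It is a bounded counterpart of the morphism of \cite{Covez}.

\begin{theorem}\label{comparison}
Let $K$ be a coinduced complex such that $HR_b^i(X,K)=0$ for $i<n$. Then
$$
\varepsilon^*:H^n(K^G)\to HR_b^n(X,K)
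$$
is injective. It is bijective if $(X,G)$ is bounded.
\end{theorem}
\begin{proof}
Put $C=CR_b(X,K)$. Let $P$ be the unnormalized bar resolution of the right $\A$-module $\R$. It has a basis of symbols
$$
[a_1|\cdots|a_p]a,
$$
where $p\geq0$ and $a_1,\dots,a_p,a$ are basis elements of $\A$. The degree of this symbol is $p+|a_1|+\dots+|a_p|+|a|$. Give $P$ the $\ell^1$-norm, and let $G$ act on the last factor. The differential is bounded in each degree. So is the usual contraction of the augmented complex $P\to\R$, which sends $[a_1|\cdots|a_p]a$ to $\pm[a_1|\cdots|a_p|a]1$. By Lemma \ref{injective}, the map
$$
K^G\to D:=\Hom_G(P,K)
$$
is a quasi-isomorphism. Its composite with the restriction $D\to C$ is $\varepsilon^*$.

\medskip\noindent\textit{Filtration.}
Call $p+|a_1|+\dots+|a_p|$ the \textit{weight} of the symbol. Every term of the differential lowers the weight, except the differential of the last factor. Let $D_s\subseteq D$ be the subcomplex of maps vanishing on all symbols of weight less than $s$. Then
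$$
D/D_1=C,\qquad D_s/D_{s+1}\simeq\li(T_s,C)[-s],
$$
where $T_s$ is the set of brackets $[a_1|\cdots|a_p]$ of weight $s$. In particular $T_1=G$.

Since $K$ is bounded below, this filtration is finite in each degree. The hypothesis and Lemma \ref{open} give $H^i(D_s)=0$ for $i<n+s$. Thus $H^n(D_1)=0$, and $H^{n+1}(D_1)$ injects into $H^{n+1}(D_1/D_2)$. We obtain an exact sequence
$$
0\to H^n(D)\to H^n(C)\xrightarrow{\ \partial\ }H^n(\li(G,C)).
$$
This proves injectivity. Write $\lambda_a$ for left multiplication by $a$ on $\A$. The weight zero part of $d([g]a)$ is $\pm(ga-a)$. Hence, up to sign, $\partial[f]$ is represented by the function
$$
g\mapsto f\circ\lambda_g-f.
$$

\medskip\noindent\textit{Vanishing of $\partial$.}
Suppose that $(X,G)$ is bounded, with constant $r$. We have
$$
\bar x-1=de_x,\qquad \bar x^{-1}-1=d(-\bar x^{-1}e_x),\qquad gh-1=(g-1)+g(h-1).
$$
So for each $g\in G$ there is $\gamma_g\in\A_1$ with $d\gamma_g=g-1$ and $\|\gamma_g\|\leq r$. The Leibniz rule gives
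$$
\lambda_g-1=d\lambda_{\gamma_g}+\lambda_{\gamma_g}d.
$$
If $f$ is a cocycle, then $f\circ\lambda_g-f$ is the coboundary of $\pm f\circ\lambda_{\gamma_g}$. These primitives are bounded uniformly in $g$. Therefore $\partial=0$.
\end{proof}

\begin{corollary}\label{detect}
Let $K$ be a coinduced complex. If $CR_b(X,K)$ is acyclic, then so is $K^G$. If $(X,G)$ is bounded, the converse holds. In that case, a map of coinduced complexes which is a quasi-isomorphism on invariants induces an isomorphism on $HR_b^{\bullet}(X,-)$.
\end{corollary}
\begin{proof}
The first statement follows from injectivity in Theorem \ref{comparison}. For the converse, apply the theorem in the least degree in which $HR_b^{\bullet}(X,K)$ would be non-zero. For the last statement, take a mapping cone.
\end{proof}

\paragraph{The bounded Etingof--Gra\~na formula.}
By \eqref{diff}, the spaces $\li(O^n)$ form a subcomplex of $CR_b(X)$ with zero differential.

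\begin{theorem}\label{criterion}
If $(X,G)$ is bounded, the following conditions are equivalent.
\begin{enumerate}
\item The map $\li(O^n)\to HR_b^n(X)$ is an isomorphism for all $n$.
\item The map $H_b^n(G,\li(O))\to H_b^n(G,\li(X))$ is an isomorphism for all $n$.
\end{enumerate}
The first condition implies the second for every augmented rack. If $O$ is finite, the second condition says that restriction $H_b^{\bullet}(G)\to H_b^{\bullet}(G_x)$ is an isomorphism for every stabilizer $G_x$.
\end{theorem}
\begin{proof}
Put $E=\li(X)/\li(O)$ and $Z=CR_b(X)/\li(O^{\bullet})$. The first condition says that $Z$ is acyclic. The second says that $H_b^{\bullet}(G,E)=0$. By Corollary \ref{detect} applied to $I(E)$, it is enough to prove that $Z$ is acyclic if and only if $CR_b(X,E)$ is.

We have $Z^0=0$. By \eqref{shift}, the inclusions
$$
\li(O^{n+1})\subseteq\li(X^n\times O)\subseteq\li(X^{n+1})
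$$
give a short exact sequence of complexes
$$
0\to\li(O,Z)\to Z[1]\to CR_b(X,E)\to0.
$$
If $Z$ is acyclic, then so is $\li(O,Z)$ by Lemma \ref{open}, and hence so is $CR_b(X,E)$. Conversely, if $CR_b(X,E)$ is acyclic, then $H^{n+1}(Z)\simeq H^n(\li(O,Z))$. Lemma \ref{open} and induction on $n$ show that $Z$ is acyclic.

The last statement follows by decomposing $\li(X)$ according to the orbits.
\end{proof}

If $G$ is amenable, both sides of the second condition vanish in positive degrees, because the coefficients are dual modules \cite{Frigerio}. In degree zero both equal $\li(O)$. This recovers K\k{e}dra's theorem.

\section{A tensor algebra computing $HR_b^{\bullet}(X)$}

\paragraph{The algebra $B$.}
Use inhomogeneous coordinates to identify $C_b^n(G)$ with $\li(G^n)$. Define $B\subseteq C_b(G)$ by
$$
B^0=\R,\qquad B^1=0,\qquad B^2=\{\varphi\mid\varphi(g,g)=0\text{ for all }g\},\qquad B^n=C_b^n(G)\quad(n\geq3).
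$$
It is a differential graded subalgebra. It is also a finitary complex, since $B^2$ is the space of bounded functions on the complement of the diagonal. The quotient $C_b(G)/B$ is the complex with two terms
$$
\li(G)\to\li(G),\qquad\psi\mapsto\big(g\mapsto2\psi(g)-\psi(g^2)\big).
$$
This map is invertible by a geometric series. Hence $B\to C_b(G)$ is a quasi-isomorphism. We denote by $B^+$ the part of $B$ in positive degrees.

\paragraph{Bar constructions.}
Let $Y$ be a left $G$-set, and put $N=C_b(G,\li(Y))$. The space $N^n$ consists of the bounded functions on $G\backslash(G^{n+1}\times Y)$. The cup product makes $N$ a left $B$-module.

Let $M$ be one of the right $B$-modules $\R$, $B$, $C_b(G)$ or $I$. The cup products are given by taking front and back faces of simplices, so they extend to finitary operators on completed tensor products. We can therefore form the usual two-sided bar construction with $\hot$ in place of $\otimes$:
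$$
\BB(M,B,N)=\bigoplus_{s\geq0}M\hot(B^+[1])^{\hot s}\hot N.
$$
Its differential is $d'+d''+b$, with the usual signs. Here $d'$ comes from $M$, $d''$ comes from the other factors, and $b$ multiplies adjacent factors. Thus $d'$ and $d''$ preserve $s$, and $b$ lowers it by one.

Since $B^+[1]$ starts in degree $1$, only finitely many $s$ contribute to each degree. So the bar construction is a finitary complex. We put
$$
W(Y)=\BB(\R,B,N).
$$
This complex depends only on $G$ and the $G$-set $Y$.

\begin{theorem}\label{main}
Let $(X,G)$ be a bounded augmented rack. For every $G$-set $Y$, the Banach complexes
$$
CR_b(X,\li(Y))\qquad\text{and}\qquad CR_b(X)\hot W(Y)
$$
are connected by a chain of quasi-isomorphisms. Moreover, for every $n\geq0$,
$$
HR_b^n(X)\simeq\bigoplus_{k=0}^nH^{n-k}\big(W(X)^{\hot k}\big),
$$
where $W(X)^{\hot0}=\R$. In particular, two bounded augmented racks with the same underlying $G$-set have isomorphic bounded cohomology in each degree.
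\end{theorem}

The proof uses the complex
$$
V=\BB(I,B,N).
$$
Let $G$ act on $V$ through the first factor. This action commutes with $d'$, $d''$ and $b$, because $B$ consists of invariant elements of $I$. Each $V^n$ is a finite sum of modules $\li(G^{p+1}\times S)$ with trivial action on $S$. Hence $V$ is a coinduced complex.

\paragraph{Replacing the coefficients.}
Let $\pi:V\to I(\li(Y))$ be the cup product on the summand $s=0$, and zero on the other summands. It is an equivariant chain map. Evaluation at $1\in G$ in degree zero defines a morphism of right $B$-modules $I\to\R$, and hence a chain map $\rho:V\to W(Y)$.

\begin{lemma}\label{replace}
The map $\pi$ is a quasi-isomorphism on invariants. The map $\rho$ is a quasi-isomorphism of Banach complexes.
\end{lemma}
\begin{proof}
Filter the bar constructions by $s$. By Lemma \ref{tensor}, the quasi-isomorphisms $I\to\R$ and $B\to C_b(G)$ induce quasi-isomorphisms on $\BB(-,B,N)$. The first induced map is $\rho$. The second is
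$$
\BB(B,B,N)\to\BB(C_b(G),B,N)=V^G.
$$
Its composite with $\pi$ is the augmentation $\BB(B,B,N)\to N$. This is a homotopy equivalence, since the standard contraction of the bar resolution is finitary.
\end{proof}

\paragraph{An action of $\A$ on $V$.}
The next lemma uses an invariant mean on $\Z$, applied separately to each translation.

\begin{lemma}\label{action}
The action of $G$ on $V$ extends to a right differential graded $\A$-module structure for which all the maps $V^j\times\A_n\to V^{j-n}$ are bounded.
\end{lemma}
\begin{proof}
The complex $J=\li(X,V)$ is coinduced. Each of its terms is a finite sum of modules $\li(X\times G^{p+1}\times S)$. Fix a translation invariant mean $\mathfrak m$ on $\li(\Z)$, and define $m:J\to J$ on each summand by
$$
(m\varphi)(x,g_0,\dots,g_p,\sigma)=\mathfrak m\big(k\mapsto\varphi(x,\bar x^kg_0,\dots,\bar x^kg_p,\sigma)\big).
$$
This is a bounded projection. It is equivariant because $g\bar x^k=\overline{gx}^{\,k}g$. It commutes with $d'$, $d''$ and $b$, because these operators are finitary and equivariant and do not involve $x$. Thus $L=\ker m$ is a complex of modules.

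\medskip\noindent\textit{The complex $L$ has a bounded contraction.}
Put
$$
(h\varphi)(x,g_0,\dots,g_{p-1},\sigma)=\varphi(x,1,g_0,\dots,g_{p-1},\sigma)
$$
for $p\geq1$, and $h\varphi=0$ for $p=0$. Then
$$
d'h+hd'=1-c,\qquad d''h+hd''=0,
$$
where $c$ is zero for $p>0$ and $(c\varphi)(x,g_0,\sigma)=\varphi(x,1,\sigma)$ for $p=0$. We have $mc=c$. Hence the operator $\kappa=(1-m)h$ on $L$ satisfies
$$
d\kappa+\kappa d=1+u,\qquad u=b\kappa+\kappa b.
$$
The chain map $u$ lowers $s$, so it is nilpotent in each degree. Therefore $\kappa(1+u)^{-1}$ is a bounded contraction of $L$.

\medskip\noindent\textit{Definition of the action.}
Consider the chain map
$$
\nu:V\to J,\qquad\nu(v)(x)=v\bar x-v.
$$
It is equivariant, and $m\nu=0$ by invariance of the mean. So $\nu$ factors through $L$. By Lemma \ref{injective}, the inclusion $L\to J$ is equivariantly null-homotopic. Hence $\nu=d\eta+\eta d$ for a bounded equivariant map $\eta:V\to J$ of degree $-1$. Put
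$$
v\,e_x=(-1)^{|v|}\eta(v)(x).
$$
Equivariance of $\eta$ gives $(vg)e_x=(v\,e_{gx})g$, so this defines an action of $\A$. The homotopy formula gives
$$
d(v\,e_x)=(dv)e_x+(-1)^{|v|}v(\bar x-1),
$$
which is the Leibniz rule. In each degree, the operators $e_x$ are bounded uniformly in $x$. The basis elements of $\A_n$ therefore act on $V^j$ with uniformly bounded norm.
\end{proof}

\paragraph{Making the coefficients trivial.}
Let $V_0$ denote the complex $V$ with the trivial action of $G$.

\begin{lemma}\label{untwist}
The Banach complexes $CR_b(X,V_0)$ and $CR_b(X,V)$ are isomorphic.
\end{lemma}
\begin{proof}
Let $\mu:V\otimes\A\to V$ be the action of Lemma \ref{action}. For $f\in\Hom_G(\A,V_0)$, put
$$
\Phi(f)=\mu\circ(f\otimes1)\circ\Delta.
$$
Since $f(ag)=f(a)$ and $\Delta(g)=g\otimes g$, we have $\Phi(f)(ag)=\Phi(f)(a)g$. The maps $\mu$ and $\Delta$ are chain maps, bounded in each degree. So $\Phi$ is a bounded chain map from $CR_b(X,V_0)$ to $CR_b(X,V)$.

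If $f$ vanishes on $\A_i$ for $i<n$, then so does $\Phi(f)$, and
$$
\Phi(f)(e_{x_1}\cdots e_{x_n})=f(e_{x_1}\cdots e_{x_n})\,\bar x_1\cdots\bar x_n.
$$
Thus $\Phi$ preserves the filtration by the degree in $\A$ and is bijective on its quotients. The filtration is finite in each degree, so $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $W(Y)$ the trivial action, and consider the maps
\begin{align*}
CR_b(X,\li(Y))&\longrightarrow CR_b\big(X,I(\li(Y))\big)\xleftarrow{\ \pi\ }CR_b(X,V),\\
CR_b(X,V)&\xleftarrow{\ \Phi\ }CR_b(X,V_0)\xrightarrow{\ \rho\ }CR_b(X,W(Y)).
\end{align*}
The first is a quasi-isomorphism by Lemma \ref{exact}. The second is one by Lemma \ref{replace} and Corollary \ref{detect}. This is the only step which uses boundedness. The third is an isomorphism by Lemma \ref{untwist}, and the fourth is a quasi-isomorphism by Lemmas \ref{replace} and \ref{exact}. Since the action on $W(Y)$ is trivial, $CR_b(X,W(Y))\simeq CR_b(X)\hot W(Y)$. This proves the first statement.

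Now take $Y=X$, and write $C=CR_b(X)$ and $W=W(X)$. By \eqref{shift}, the complex $C$ is connected by quasi-isomorphisms to $\R\oplus(C\hot W)[-1]$. Lemma \ref{tensor} lets us substitute this description into itself. After $n+1$ steps, $C$ is connected by quasi-isomorphisms to
$$
\bigoplus_{k=0}^{n}W^{\hot k}[-k]\ \oplus\ \big(C\hot W^{\hot(n+1)}\big)[-n-1].
$$
The last summand is zero in degrees at most $n$, and the formula follows.
\end{proof}

\section{Bounded Betti numbers}

\paragraph{Poincar\'e series.}
A graded vector space has \textit{finite type} if it is finite dimensional in each degree.

\begin{corollary}\label{series}
Let $(X,G)$ be bounded, with finitely many orbits $G/H_1,\dots,G/H_q$. Suppose that $H_b^{\bullet}(G)$ and all the $H_b^{\bullet}(H_i)$ have finite type. Then there is a convergent spectral sequence with second page
$$
\bigoplus_{i=1}^q\mathrm{Tor}^{H_b^{\bullet}(G)}\big(\R,H_b^{\bullet}(H_i)\big)\ \Longrightarrow\ H^{\bullet}(W(X)),
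$$
in which an element of $\mathrm{Tor}_s$ of internal degree $j$ has total degree $j-s$. The space $H^{\bullet}(W(X))$ has finite type. If $w(t)$ is its Poincar\'e series, then
$$
\sum_{n\geq0}\dim HR_b^n(X)\,t^n=\frac{1}{1-t\,w(t)}.
$$
\end{corollary}
\begin{proof}
The filtration of $W(X)$ by $s$ is finite in each degree. By Lemma \ref{tensor}, the first page of its spectral sequence is the algebraic bar construction of $H_b^{\bullet}(G)$ with coefficients in $\R$ and
$$
H_b^{\bullet}(G,\li(X))=\bigoplus_iH_b^{\bullet}(H_i).
$$
This page has finite type because $H_b^1(G)=0$, and its cohomology is the stated Tor. Lemma \ref{tensor} now gives $H^{\bullet}(W(X)^{\hot k})\simeq H^{\bullet}(W(X))^{\otimes k}$. Apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{unbounded}
Boundedness cannot be omitted from Theorems \ref{criterion} and \ref{main}. Let $X=\Z$ with $x\rhd y=y+1$. The inner group is $\Z$, acting freely and transitively. The second condition of Theorem \ref{criterion} holds, and the spectral sequence above gives $H^{\bullet}(W(X))=\R$.

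On the other hand, every bounded function of the last variable is a $2$-cocycle, and the coboundaries are the functions $\psi(y+1)-\psi(y)$ with $\psi$ bounded. Every invariant mean on $\Z$ vanishes on these coboundaries. There are infinitely many linearly independent invariant means, so $HR_b^2(X)$ is infinite dimensional.
\end{remark}

\paragraph{Homeomorphisms of the circle.}
Let $G=\Homeo(S^1)$, with the discrete topology. N.~Monod and S.~Nariman \cite{MN} proved that
$$
H_b^{\bullet}(G)=\R[e]
$$
as a ring, where $e$ is the bounded Euler class, of degree $2$. Up to sign, $e$ is represented by the coboundary of the translation number on the group $\widetilde G$ of lifts to $\R$. It vanishes on every subgroup with a global fixed point \cite{Frigerio}.

\begin{theorem}
Let $X$ be the conjugacy class of an element $f\neq1$ of $\Homeo(S^1)$, and let $n\geq1$.
\begin{enumerate}
\item If $f$ is a rational rotation, then $\dim HR_b^n(X)=1$.
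\item If $f$ is an irrational rotation, then $\dim HR_b^n(X)$ is the Fibonacci number $F_{n+1}$, where $F_1=F_2=1$.
\item If $f$ has exactly one fixed point, then $\dim HR_b^n(X)=2^{n-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The classical argument of Anderson \cite{Anderson} shows that $(X,G)$ is bounded. Every element of $G$ is a product of two elements supported in proper closed arcs. Each of these is a commutator $[a,b]$, with $a$ and $b$ supported in a slightly larger arc. Some conjugate $f'$ of $f$ moves this arc off itself. Then $[a,b]=[[a,f'],b]$ is a product of four conjugates of $f^{\pm1}$. So we may take $r=8$.

Write $X=G/H$, where $H$ is the centralizer of $f$. Over $\R[e]$, only $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$ can be non-zero. Hence the spectral sequence of Corollary \ref{series} degenerates at its second page.
\begin{enumerate}
\item Suppose that $f$ has order $q$. The group $H$ maps onto the group of orientation preserving homeomorphisms of the circle $S^1/\langle f\rangle$, with kernel $\Z/q$. So $H_b^{\bullet}(H)=\R[e']$, where $e'$ is the Euler class of the quotient action. Translation numbers for the two actions differ by the factor $q$, so $e'=q\,e|_H$. Restriction is therefore an isomorphism, and $w(t)=1$.

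\item Here $H$ is the group of rotations. It is abelian, so $H_b^{\bullet}(H)=\R$. The space $\mathrm{Tor}^{\R[e]}(\R,\R)$ has one generator in each of the total degrees $0$ and $1$. Thus $w(t)=1+t$, and the Poincar\'e series of $HR_b^{\bullet}(X)$ is $1/(1-t-t^2)$.

\item On the complement of its fixed point, $f$ is conjugate to a translation of $\R$. Hence $H\simeq\widetilde G$, a central extension of $G$ by $\Z$, and $H_b^{\bullet}(H)$ is a polynomial ring on a class of degree $2$. Since $H$ fixes a point of the original circle, $e$ acts on this ring by zero. Therefore
$$
w(t)=\frac{1+t}{1-t^2}=\frac1{1-t},
$$
and the Poincar\'e series of $HR_b^{\bullet}(X)$ is $(1-t)/(1-2t)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
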